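\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\begin{document}
\title{Topcolor scalars and the spin correlations of top pairs near
threshold, to all orders in the Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loop corrections of new scalars to the $t\bar t$ spin correlations at
the LHC have been computed at fixed order in QCD, which fails near
threshold. We reduce the one-loop $gg\to t\bar t$ amplitudes for a scalar,
a pseudoscalar and a charged scalar to two short formulae, and extract
their $S$- and $P$-wave coefficients in closed form as functions of the
mass. This gives the corrections to the threshold cross section and spin
correlations to all orders in $\alpha_s/\beta$, where $\beta$ is the top
quark velocity. The rate for opposite top helicities is free of resonance
effects, and its correction can be bounded without parton distributions.
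\end{abstract}

\noindent{\bf 1. Introduction}\vspace{0.3cm}

Many extensions of the standard model (SM) contain scalars that couple
mainly to the top quark. In topcolor-assisted technicolor (TC2) [1] these
are the top-Higgs $h_t^0$ and the top-pions $\pi_t^0,\pi_t^\pm$. Because
the top quark decays before it hadronizes, such particles can be sought in
the spin correlations of $t\bar t$ pairs as well as in their rate.

Yue, Zhang and Liu [2] computed these effects at one loop. They reported
corrections above $10\%$ to the cross section and of $14\%$--$29\%$ to the
spin asymmetry. One-loop Yukawa corrections are also known in the SM and
in two-doublet models [3], and for general neutral scalars [4]. The most
complete treatment of the latter, by Gon\c calves, Lessa and Navarro [5],
covers the whole spin density matrix. In these calculations the scalar
loop interferes with the Born amplitude of QCD.

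Near threshold this is not enough, since the exchange of $n$ Coulomb
gluons gives terms $(\alpha_s/\beta)^n$. CMS and ATLAS have now observed an
enhancement there, using spin correlations [6]. Flacke et al.\ [7] and
Djouadi and Ellis [8] combined Coulomb resummation with a new
pseudoscalar, but kept only its $s$-channel diagram, which feeds the
colour-singlet $^1S_0$ state. The SM calculation of Klein et al.\ [9]
includes the electroweak correction for that state and treats the $P$
waves at Born level. The $P$ waves matter for the spin correlations,
because they give the leading departure from a pure spin singlet in
$gg\to t\bar t$.

In this paper we combine the scalar self-energy, vertex, box and
$s$-channel diagrams with Coulomb resummation, in every partial wave that
enters the rate and the spin correlations at leading order. The matching
method is the one developed for Higgs exchange in $e^+e^-\to t\bar t$ [10];
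a Yukawa potential was used for hadron collisions in [11]. To our
knowledge the closed forms of the four gluon-fusion coefficients,
Eqs.~(\ref{FS})--(\ref{FV}), and the resummed spin-dependent corrections,
Eqs.~(\ref{sing})--(\ref{opp}), are new. Section 2 contains the
formulae, Section 3 the numbers and a discussion, and the Appendix the loop
algebra.

\vspace{0.5cm}\noindent{\bf 2. The relevant formulae}\vspace{0.3cm}

The flavour-diagonal TC2 couplings are [1,2]
\begin{equation}
{\cal L}=-y\,(h_t^0\,\bar tt+\pi_t^0\,\bar ti\gamma_5t)
-\sqrt2\,y\,(\pi_t^+\bar t_Rb_L+{\rm h.c.}),\quad
y=\frac{(1-\varepsilon)m_t}{\sqrt2F_t}\frac{\sqrt{\nu_w^2-F_t^2}}{\nu_w},
\end{equation}
with $\nu_w=174$ GeV and $F_t\simeq50$ GeV. We set $m_t=1$, $m_b=0$,
$\kappa=y^2/16\pi^2$ and $z=M^2/m_t^2$ for a scalar of mass $M$. For
$\pi_t^\pm$ we assume $z>1$.

One calculation covers all three particles. Let a scalar with coupling $y$
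be attached at both ends to the top line, with an internal quark of mass
$\mu$. Moving the two factors $i\gamma_5$ of a pseudoscalar together
reverses the sign of $\mu$. The $\pi_t^\pm$ vertex has scalar and
pseudoscalar parts of strength $y/\sqrt2$ each, and their parity-odd cross
term does not affect our parity-even observables at order $\kappa$. Hence
\begin{equation}
\mu=1\ \ (h_t^0),\qquad \mu=-1\ \ (\pi_t^0),\qquad \mu=0\ \ (\pi_t^\pm),
\qquad w\equiv1+\mu .
\end{equation}

The amplitude for $g^a(k_1)g^b(k_2)\to t(p_1)\bar t(p_2)$ is proportional
to $T^aT^b{\cal M}(1,2)+T^bT^a{\cal M}(2,1)$. We take $\epsilon_i\cdot
k_j=0$ and write $K=k_1+k_2$, $s=K^2$, $q=p_1-k_1$, $T=q^2-1$. With
$\ell_1=l+p_1$, $\ell_2=l+q$ and $\ell_3=l-p_2$, let
\begin{equation}
D_0=l^2-z,\quad D_i=\ell_i^2-\mu^2,\quad {\cal D}=D_0D_1D_2D_3,\quad
\int_l=\int\frac{d^4l}{i\pi^2}.
\end{equation}
We use $P_\pm=(1\pm\gamma_5)/2$ and the bilinears
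\[
Y=\bar uv,\qquad Y_5=\bar u\gamma_5v,\qquad Y_\pm=\bar uP_\pm v,\qquad
Z=\bar u\slashed k_1v .
\]
An unlabelled $\int$ means $\int_0^1dx$. Define
\begin{gather}
U_T=x\mu^2+(1-x)(z-x-xT),\qquad \lambda_T=\ln(U_T/U_0),\nonumber\\
V_3(T)=-\frac1T\int(w-x)\lambda_T,\qquad
\delta V=2V_3(T)-2V_3(0)-\int(1-x)\lambda_T,\label{defs}\\
b=\frac{\delta V}{T}+V_3(T),\qquad
c=-\frac1{2T}-\frac1{T^2}\int\Big(z+\frac{\mu wx}{1-x}\Big)\lambda_T .
\nonumber
\end{gather}
Appendix A1 shows that, at any energy, the Born, self-energy, vertex and
box diagrams sum in the on-shell scheme to
\begin{align}
\frac{{\cal M}_{++}}{2\epsilon_1\cdot\epsilon_2}&=\frac{Y_+}{T}
+\kappa\,[\,bY_++c\,(Z+Y_5)]
-\kappa\mu\int_l\frac{\bar u(w^2P_++w\slashed l+l^2P_-)v}{\cal D},
\label{Mpp}\\
{\cal M}_{+-}&=\frac{2\epsilon\cdot p_1}{T}\,
\bar u\Big[1+\kappa\,\delta V
-\frac{\kappa\slashed K}{T}\int\frac{x(w-x)\lambda_T}{1-x}\Big]
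\slashed\epsilon\,v\nonumber\\
&\quad-2\kappa\int_l\frac{\epsilon\cdot\ell_1\;
\bar u(\slashed l+w)\slashed\epsilon(\slashed l+w)v}{\cal D}.\label{Mpm}
\end{align}
The subscripts are gluon helicities, and $\epsilon_1=\epsilon_2=\epsilon$
in (\ref{Mpm}). The other helicities follow by parity.

Near threshold put $p_{1,2}=p\pm r$ and $k_{1,2}=p\pm n$, with
$p=(1,{\bf 0})$, $|{\bf n}|=1$, $|{\bf r}|=\beta$ and
$r_3={\bf r}\cdot{\bf n}$. To first order in $r$,
\[
T=-2+2r_3,\qquad \bar u=\bar u_0(1+\slashed r/2),\qquad
v=(1+\slashed r/2)v_0 .
\]
So $Y_5$ is the spin singlet, while $Y=\bar u_0\slashed rv_0$ and
$Z=\bar u_0\slashed nv_0$ are triplets with spin vectors ${\bf r}$ and
${\bf n}$, in the same normalization. Write the right side of (\ref{Mpp})
as $h_5Y_5+h_1Y+h_ZZ$. Exchanging the gluons reverses ${\bf n}$. After
division by the Born value $h_5=-1/4$, the terms we need are
\begin{align}
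\mbox{colour symmetric, }++:&\quad -4\,(h_5Y_5+h_1Y+2r_3Z\,\partial_Th_Z),
\nonumber\\
\mbox{colour symmetric, }+-:&\quad
2\,(1+\kappa F_2)\,\epsilon\cdot r\;\bar u_0\slashed\epsilon v_0
\quad\mbox{(up to a phase)},\label{waves}\\
\mbox{colour antisymmetric triplet}:&\quad r_3Y+\kappa F_VZ,\qquad
\kappa F_V=-4h_Z.\nonumber
\end{align}
The second line is pure $^3P_2$. The $J=0$ part of $r_3{\bf n}$ is
${\bf r}/3$, so the $^1S_0$ and $^3P_0$ amplitudes are
\begin{equation}
1+\kappa F_S=-4h_5,\qquad 1+\kappa F_0=-4h_1-\tfrac83\,\partial_Th_Z .
\label{proj}
\end{equation}
The $J=2$ part of $r_3{\bf n}$ has no Born term with the same $J$ and $J_z$
at this order, and drops out after angular integration. The $^3S_1$
coefficient $F_V$ must be kept, since it interferes with the Born term
$r_3Y$ at the same order as the $P$ waves. The $q\bar q\to{}^3S_1$
amplitude is multiplied by $1+\kappa F_q$.

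To state the coefficients, put $\Delta=z+1-\mu^2$,
$f=\arcsin^2(1/|\mu|)$ and
\begin{gather}
L_k=\int x^k\lambda_{-2},\qquad J=\int\frac{\lambda_{-2}}{1-x},\qquad
N=\frac1\Delta\int\ln\frac{U_0}{\mu^2-4x(1-x)-i0},\nonumber\\
a=V_3(0)=\int\frac{x(1-x)(w-x)}{U_0},\qquad W=L_1-L_0-2a,\\
c_0=\frac{1-zL_0-\mu w(J-L_0)}4,\qquad
c_1=c_0+\frac14\int\frac{x^2(\mu-1+x)}{U_{-2}} .\nonumber
\end{gather}
Here $W$, $c_0$ and $c_1$ are $-2b$, $c$ and $\partial_Tc$ at $T=-2$. With
a prime denoting $\partial/\partial z$, the box integrals reduce to
(Appendix A2)
\begin{gather}
I=\frac{f-J}{2\Delta},\quad H=-\mu^2I+\frac{L_0}4+\frac N2,\quad
I_0=-H',\quad I_2=I+\frac J4-\frac N2,\nonumber\\
I_{22}=I_2-\frac H2+\frac14\int\ln\frac{U_0}{\mu^2}+\frac{2-\Delta}8J,
\label{box}\\
2H_0=-\mu^2I_0+\frac{L_0-L_1}4+\frac16\int\frac{(1-x)(2-x)}{U_0}
-\frac{1-\mu^2}3N' .\nonumber
\end{gather}
Then
\begin{align}
F_S&=W-4c_0+\mu J+4\mu wI,\label{FS}\\
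F_0&=W-\mu J+4\mu w\,[I_0+(\mu-1)I]-\tfrac83\,(c_1+\mu wI_{22}'),
\label{F0}\\
F_2&=W+L_0+\mu J+2\,[H+(w^2-z)I_0-2H_0],\label{F2}\\
F_V&=-4c_0+4\mu wI_2,\label{FV}\\
F_q&=\tfrac23w(2+\mu)N+\tfrac23\int(1-2x)\ln U_0-\tfrac13-2a .\label{Fq}
\end{align}
$F_q$ is the threshold value of a known vertex correction [3,10]. For
$\mu=0$ all terms with a factor $\mu$ vanish. The only non-elementary
integral is $J$. For $\mu^2=1$, factorizing $U_0$ and $U_{-2}$ gives
\begin{equation}
J=\tfrac12\ln^2\eta-\tfrac12\ln^2\xi-{\rm Li}_2(1/\eta)+{\rm Li}_2(-1/\eta),
\end{equation}
where $\eta-1/\eta=z$, $\eta>1$ and $\xi+1/\xi=z-2$. From now on $F_X$
without an argument is the real part, summed over the scalars at their
respective masses.

We next resum the Coulomb exchanges. We assume $M\gg m_t\beta,\,
m_t\alpha_s$, so that the loops above are short-distance effects. Each
partial-wave rate is then a product of its squared coefficient and a
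Coulomb spectral function [12,13]. Let $e=\sqrt s-2\simeq\beta^2$,
$k=\sqrt{-e-i0}$, $C_1=4/3$ for the colour singlet and $C_8=-1/6$ for the
octet. The known Green function at the origin, in units of $m_t^2/4\pi$
and subtracted at the scale $m_t$, and the $S$- and $P$-wave spectral
functions are
\begin{gather}
g_R=-k-C_R\alpha_s\Big[\ln2k-\frac12+\gamma_E
+\psi\Big(1-\frac{C_R\alpha_s}{2k}\Big)\Big],\nonumber\\
\rho_R={\rm Im}\,g_R,\qquad
\rho_R^P=\Big(e+\frac{C_R^2\alpha_s^2}4\Big)\rho_R .
\end{gather}
Above threshold $\rho_R=\pi C_R\alpha_s/[1-\exp(-\pi C_R\alpha_s/\beta)]$,
and below it $\rho_1$ contains the toponium poles. As in [2] we treat the
top quark as narrow. In the $S$ waves its width is restored by
$e\to e+i\Gamma_t/m_t$.

The $s$-channel diagrams [14] feed only colour singlets with $J=0$. In the
normalization (\ref{waves}) they add
\[
\frac{24\kappa}{d}\arcsin^2\frac{\sqrt s}2
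\simeq\frac{6\pi^2\kappa+24\pi\kappa\,i\beta}{d}\quad(^1S_0),\qquad
\delta_h=\frac{24\kappa}{z_h-s}\quad(^3P_0),
\]
where $d=z_\pi-s$. We take $h_t^0$ to be off resonance. The term $i\beta$
is the free value of $g_1$: it describes a slow pair that returns to the
origin and annihilates into $\pi_t^0$. With Coulomb exchange, each such
return gives a factor $24\pi\kappa g_1/d$. Summing this geometric series on
the short-distance amplitude $1+\kappa F_S+6\pi^2\kappa/d$, we find the
$^1S_0$ colour-singlet rate
\begin{equation}
R_\pi=\left|\frac{(1+\kappa F_S)\,d+6\pi^2\kappa}{d-24\pi\kappa\,g_1}
\right|^2\rho_1 .\label{Rpi}
\end{equation}
The real short-distance self-energy at threshold is absorbed in $z_\pi$,
and other decay modes give $z_\pi$ and $z_h$ imaginary parts. For
$d=O(\kappa)$, Eq.~(\ref{Rpi}) is a leading-order formula. Its zero is the
Fano zero of [8]. The term ${\rm Re}\,g_1$ describes the level mixing
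between a scalar and quarkonium, an effect studied in [15].

The colour singlet, symmetric octet and antisymmetric octet have weights
$2:5:9$. The angular averages in (\ref{waves}) are $\beta^2$ for $^3P_0$,
$4\beta^2/3$ for $^3P_2$, and $2\kappa F_V\beta^2/3$ for the $^3S_1$
interference. The quarks have opposite helicities with probability $3/5$ in
$^3P_2$, $2/3$ in $^3S_1$, and zero in spin singlets and for $J=0$. The
cross sections for spin singlets, spin triplets and opposite helicities
are therefore
\begin{align}
\hat\sigma_{gg}^{\rm sing}&=\frac{\pi\alpha_s^2}{192m_t^2}
\big[2R_\pi+5(1+2\kappa F_S)\rho_8\big],\label{sing}\\
\hat\sigma_{gg}^{\rm trip}&=\frac{\pi\alpha_s^2}{192m_t^2}
\big[2|1+\kappa F_0+\delta_h|^2\rho_1^P+5(1+2\kappa F_0)\rho_8^P\nonumber\\
&\hspace{2cm}+\tfrac43(1+2\kappa F_2)(2\rho_1^P+5\rho_8^P)
+6\kappa F_V\,e\rho_8\big],\\
\hat\sigma_{gg}^{\rm opp}&=\frac{\pi\alpha_s^2}{240m_t^2}
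(1+2\kappa F_2)(2\rho_1^P+5\rho_8^P),\label{opp}\\
\hat\sigma_{q\bar q}^{\rm trip}&=\tfrac32\,\hat\sigma_{q\bar q}^{\rm opp}
=\frac{\pi\alpha_s^2}{9m_t^2}(1+2\kappa F_q)\rho_8 .\label{qq}
\end{align}
These contain all terms $\kappa(\alpha_s/\beta)^n$ at the leading power of
$\beta$ in each line. Corrections of relative order $\alpha_s$ and
$\beta^2$ are omitted, as are hard gluon emission and hard QCD loops.

$F_V$ is absent from (\ref{opp}) because $r_3Y$ has equal helicities only.
Coulomb exchange does rescale its $D$-wave part relative to its $S$-wave
part, by $(1-i\zeta)(1-i\zeta/2)$ with $\zeta=C_8\alpha_s/2\beta$. This
leaves an interference of order $\kappa\alpha_s^2\rho_8$, which has the
form of an omitted hard correction.

After folding with the parton luminosities, and with
$\sigma=\sigma^{\rm sing}+\sigma^{\rm trip}$, the helicity asymmetry $A$
studied in [2] and the coefficient
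$D=\langle\vec\sigma_t\cdot\vec\sigma_{\bar t}\rangle/3$ are
\begin{equation}
A=1-\frac{2\sigma^{\rm opp}}{\sigma},\qquad
D=-1+\frac{4\sigma^{\rm trip}}{3\sigma}.
\end{equation}

\vspace{0.5cm}\noindent{\bf 3. The numerical results}\vspace{0.3cm}

Table 1 lists the coefficients, obtained by direct evaluation of the closed
forms. They apply to any colourless scalar with one of the three coupling
types. For $m_t=172.7$ GeV, the values $z=2,3,6$ correspond to
$M=244,299,423$ GeV.

\begin{table}[htb]
\centering
\begin{tabular}{cc|rrrrr}
$z$&&$F_S$&$F_0$&$F_2$&$F_V$&$F_q$\\\hline
2&$h_t^0$&4.219&$-0.664$&0.932&0.961&3.890\\
&$\pi_t^0$&$-1.284$&0.650&$-0.438$&$-0.542$&$-0.110$\\
&$\pi_t^\pm$&$-0.352$&$-0.286$&0.209&0.046&$-0.152$\\\hline
3&$h_t^0$&3.186&$-0.589$&0.731&0.794&2.912\\
&$\pi_t^0$&$-1.089$&0.542&$-0.385$&$-0.470$&$-0.100$\\
&$\pi_t^\pm$&$-0.227$&$-0.174$&0.205&0.019&0.085\\\hline
6&$h_t^0$&1.944&$-0.435$&0.481&0.550&1.752\\
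&$\pi_t^0$&$-0.789$&0.380&$-0.294$&$-0.351$&$-0.079$\\
&$\pi_t^\pm$&$-0.112$&$-0.080$&0.130&0.005&0.210
\end{tabular}
\caption{Real parts of the threshold coefficients.}
\end{table}

Two limits check the formulae. For $\mu=1$ and $z\to0$ one has
$I\to\pi/2\sqrt z$, $I_0\to\pi/6\sqrt z$ and $N\to\pi/\sqrt z$. Thus
$F_{S,q}\to4\pi/\sqrt z$ and $F_{0,2}\to4\pi/3\sqrt z$. This is the
zero-energy enhancement $y^2m_t/[4\pi(2L+1)M]$ of the wave $L$ in a Yukawa
potential. For $z\to\infty$,
\begin{equation}
zF_S\to4\chi+2\mu f+2(\mu^2f-1),\quad zF_0\to-\tfrac43\chi-2\mu,\quad
zF_2\to2\chi,
\end{equation}
with $\chi=\mu(\ln z-\frac32)+\frac13$. Here $2\kappa\chi/z$ is the
familiar anomalous magnetic moment induced by a heavy scalar. The terms
$2\mu f$ and $-2\mu$ are $\pm\mu/12$ times the $s$-channel coefficients
$24f$ and $24$, as the Fierz identity requires.

The sign of the top-pion loops in the leading wave is fixed for all
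masses. Equation (\ref{FSalt}) gives
\begin{equation}
F_S(\pi_t^0)=-\int\frac{x(2-x)}{1-x}\lambda_{-2}-2\int\frac{x^2}{U_0}<0,
\qquad F_S(\pi_t^\pm)=-\int x\lambda_{-2}<0,
\end{equation}
since $U_0$ and $\lambda_{-2}$ are positive. Any increase of the octet
$^1S_0$ rate in TC2 at this order must therefore come from the top-Higgs.

The cleanest observable is $\sigma^{\rm opp}=\sigma(1-A)/2$, which contains
no $s$-channel term. In any window near threshold, Eqs.~(\ref{opp}) and
(\ref{qq}) give
\begin{equation}
R_{\rm opp}\equiv\frac{\sigma(1-A)}{[\sigma(1-A)]_{\rm QCD}}-1
=2\kappa\,[\,\omega F_q+(1-\omega)F_2\,],\qquad0\le\omega\le1,
\end{equation}
where $\omega$ is the $q\bar q$ share of the opposite-helicity events in
QCD. So $R_{\rm opp}$ lies between $2\kappa F_2$ and $2\kappa F_q$,
whatever the parton distributions, the Coulomb factors and the scalar
widths. An $s$-channel treatment gives $R_{\rm opp}=0$.

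For comparison with [2] we take equal masses and $\varepsilon=0.05$, so
that $y=2.22$ and $\kappa=0.0313$:
\begin{center}
\begin{tabular}{l|ccc}
$M$ (GeV)&244&299&423\\\hline
octet $^1S_0$ rate, $2\kappa F_S$&$+16.2\%$&$+11.7\%$&$+6.5\%$\\
lower limit of $R_{\rm opp}$&$+4.4\%$&$+3.4\%$&$+2.0\%$\\
upper limit of $R_{\rm opp}$&$+22.7\%$&$+18.1\%$&$+11.8\%$
\end{tabular}
\end{center}
This benchmark is now strongly constrained by direct searches [16]. The
entries scale as $y^2$ for other couplings. For a lone pseudoscalar with
$0.8$ times the SM coupling and a mass near $2m_t$, as in [8], the
corresponding shift $2\kappa F_S$ is only about $-0.4\%$.

The resummation changes the scalar corrections substantially. At
$\beta=0.2$ and with a Coulomb coupling $\alpha_s=0.14$,
\[
\rho_1/\beta=3.1,\qquad \rho_1^P/\beta^3=3.8,\qquad \rho_8/\beta=0.83 .
\]
A fixed-order calculation sets all three ratios to one, and also misses the
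bound states.

Our results have three limitations. The amplitudes (\ref{Mpp}) and
(\ref{Mpm}) hold at all energies, but the resummed cross sections apply
only for small $\beta$, and we have not evaluated the inclusive LHC rate.
We have left out the tree-level scalar exchange in $b\bar b$ and $c\bar c$
collisions, which must be added separately, as must the SM electroweak
corrections. Finally, at the TC2 coupling the $s$-channel terms are of
order one, so the colour-singlet $J=0$ rates may receive large higher-order
corrections. The percentages above do not involve those rates.

In conclusion, the one-loop corrections of scalar, pseudoscalar and charged
top-philic states to the threshold rate and to the spin correlations $A$
and $D$ are fixed by the $s$-channel terms and five closed-form functions.
Equations (\ref{sing})--(\ref{qq}) extend the fixed-order results [2,4,5]
to all orders in $\alpha_s/\beta$. They also supply the non-resonant loops,
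and with them the octet and spin-triplet corrections, that the resummed
analyses [7,8] do not contain.

\vspace{0.7cm}\noindent{\bf\large Appendix}\vspace{0.3cm}

A scalar loop around a string of vertices and propagators
$(\slashed\ell_i-\mu)^{-1}$ gives the factor $-\kappa\int_l1/D_0$. We
subtract from each loop its value at a large scalar mass. This regulator is
gauge invariant, keeps the algebra in four dimensions, and lets us drop
$z$-independent terms, which we indicate by $\doteq$. The loop terms in
(\ref{Mpp}), (\ref{Mpm}) and (\ref{Fq}) vanish for $z\to\infty$, so the
subtraction leaves no remainder.

\vspace{0.3cm}\noindent{\bf A1. The amplitudes}\vspace{0.2cm}

Let $U=x\mu^2+(1-x)(z-x-x'T)$ and
$\langle g\rangle=\int_0^1dx\int_0^xdx'\,g/U$. The shift
$l\to l-xp_1+x'k_1$ turns the correction to the first gluon vertex into
\begin{gather}
\kappa\,\bar u\,\big[V_1\slashed\epsilon_1-V_2\slashed\epsilon_1\slashed k_1
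+(V_3\slashed\epsilon_1-V_4\slashed\epsilon_1\slashed k_1)
(\slashed q-1)\big],\label{vertex}\\
V_1=\langle(w-x)^2-U\ln U\rangle,\qquad V_2=\langle x(w-x)\rangle,
\nonumber\\
V_3=\langle(1-x)(w-x)\rangle,\qquad V_4=\langle(1-x)x'\rangle .\nonumber
\end{gather}
Integrating $\partial_x[(1-x)\ln U]$ and $\partial_x\ln U$ over the
triangle gives
\begin{align}
\langle\mu^2-(1-x)^2-U\ln U\rangle&\doteq-\int(1-x)\ln U_T,\label{id1}\\
\langle2(w-x)-w^2+z-x'T\rangle&\doteq\int\ln U_T .\label{id2}
\end{align}
By (\ref{id1}), $V_1\doteq2V_3-\int(1-x)\ln U_T$. The $x'$ integrals then
reproduce (\ref{defs}), with $\delta V=V_1(T)-V_1(0)$ and $c=V_2/T+V_4$.

The mass-subtracted self-energy is
\[
\Sigma=\kappa\Big[(\slashed q-1)\int(1-x)\ln U_T-TV_3\Big].
\]
With $S=(\slashed q-1)^{-1}$ and $TS^2=2S+1$ this gives
$S\Sigma S=-\kappa(V_1S+V_3)$. The external legs multiply the Born
amplitude by $1-\kappa V_1(0)$. The second vertex is the mirror image of
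the first under charge conjugation.

For opposite gluon helicities the three-gluon diagram vanishes, and
\[
\slashed\epsilon\slashed\epsilon
=\slashed\epsilon\slashed k_i\slashed\epsilon=0,\qquad
\slashed\epsilon(\slashed\ell_2+\mu)\slashed\epsilon
=2\,\epsilon\cdot\ell_1\,\slashed\epsilon .
\]
The $V_3$ and $V_4$ terms drop out, and the two $V_2$ terms combine into
$V_2\slashed K\slashed\epsilon$. This is (\ref{Mpm}).

For equal helicities we work in units of $2\epsilon_1\cdot\epsilon_2$.
Define the projectors
$Q=\slashed\epsilon_1\slashed\epsilon_2/(2\epsilon_1\cdot\epsilon_2)$ and
$R=\slashed k_1\slashed k_2/s$. We call $++$ the helicity for which
$Q=P_+-R\gamma_5$. Then $Q\slashed k_1=\slashed k_1P_+$ and
$Q\slashed k_2=\slashed k_2P_-$, and the Dirac equation gives
\begin{equation}
s\,\bar uRv=-TY-2Z,\qquad s\,\bar uR\gamma_5v=-TY_5 .
\end{equation}
Mirror reflection fixes $Y_\pm$ and $Z$ and reverses
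$\bar u\slashed n\gamma_5v$, where $n=(k_1-k_2)/2$. So
$\bar u\slashed k_1P_\pm v$ plus its mirror image equals $Z\pm Y_5$.

Only the longitudinal part $[(D_2-D_3)k_1+(D_1-D_2)k_2]/s$ of $\ell_2$
survives between $\slashed\epsilon_1$ and $\slashed\epsilon_2$. Adding the
three-gluon term $\slashed n/s$ to quark exchange, we obtain the kernel
\begin{equation}
{\cal T}=\frac{\mu Q}{D_2}
+\frac{D_3\slashed k_1P_+-D_1\slashed k_2P_-}{sD_2}
-\frac{\slashed K\gamma_5}{2s}.\label{kernel}
\end{equation}
On shell, with $\mu=1$, this gives the Born term $Y_+/T$, of which $Z/s$
comes from the three-gluon diagram. The two vertices (\ref{vertex}), the
self-energy and the external legs contribute $\kappa$ times
\begin{equation}
bY_++c\,(Z+Y_5)+\frac1s\big[TV_3Y_5-(V_1+2V_2)Z-2TV_2Y_-\big].\label{tpart}
\end{equation}

The box and the vertex correction to the three-gluon diagram sum to
\[
-\kappa\int_l\frac1{D_0}\,\bar u(\slashed\ell_1-\mu)^{-1}\,{\cal T}\,
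(\slashed\ell_3-\mu)^{-1}v .
\]
Using $K=\ell_1-\ell_3$ one has
\begin{align*}
sR\gamma_5&=\big(\tfrac12D_1+\tfrac12D_3-D_2\big)\gamma_5
-(\slashed\ell_1-\mu)\slashed n\gamma_5
+\slashed n\gamma_5(\slashed\ell_3-\mu),\\
\slashed K\gamma_5&=(\slashed\ell_1-\mu)\gamma_5
+\gamma_5(\slashed\ell_3-\mu)+2\mu\gamma_5 .
\end{align*}
The two terms $\pm\mu\gamma_5/s$ then cancel in (\ref{kernel}). The term
$\mu P_+/D_2$ gives the integral in (\ref{Mpp}). Each remaining term
cancels a propagator. The middle term of (\ref{kernel}) gives
\[
\frac\kappa s\big[(V_1+2V_2)Z+2TV_2Y_-
+\langle(w-x)^2+U\ln U\rangle Y_5\big],
\]
and the rest gives
\[
\frac\kappa s\Big[\mu\langle z-w^2-x'T\rangle-\int(w-x)\ln U_0\Big]Y_5 .
\]
The terms in $Z/s$ and $Y_-/s$ cancel against (\ref{tpart}). The total
coefficient of $\kappa Y_5/s$ is
\[
\langle(w-x)^2+U\ln U\rangle+\mu\langle z-w^2-x'T\rangle
-\int(1-x+\mu)\ln U_T .
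\]
By (\ref{id1}) and (\ref{id2}) this equals
$\langle(w-x-\mu)^2-(1-x)^2\rangle=0$, which proves (\ref{Mpp}).

\vspace{0.3cm}\noindent{\bf A2. The threshold coefficients}\vspace{0.2cm}

With Feynman parameters $x_0,\dots,x_3$ for ${\cal D}$, define
\begin{gather*}
\Omega=x_0z+(1-x_0)(\mu^2-x_0)-x_0x_2T-x_1x_3s,\\
[g]_j=\int d^4x\,\delta\big(1-\textstyle\sum_ix_i\big)\,g/\Omega^j,\\
I=[1]_2,\quad I_0=[x_0]_2,\quad I_2=[x_2]_2,\quad I_{22}=[x_2^2]_2,\quad
H=[1]_1,\quad H_0=[x_0]_1 .
\end{gather*}
Directly from these definitions, $I_0=-H'$, $\partial_TI_2=-I_{22}'$ and
\[
\int_l\bar u\slashed lv/{\cal D}=(I_0-I)Y+I_2Z .
\]
At threshold, with $\varrho$ the squared momentum of $l$ transverse to the
beam,
\begin{gather}
D_1+D_3=2(D_0+\Delta),\qquad 4\,l\cdot p=D_1-D_3,\nonumber\\
2(1+l\cdot n)=D_0+\Delta-D_2,\label{pf}\\
4\varrho=-4\mu^2-D_1D_3+D_2(D_1+D_3-D_2-4).\nonumber
\end{gather}
The scalar triangles with denominators $D_0D_1D_2$ and $D_1D_2D_3$ are
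$-J/2$ and $-f/2$. The first identity in (\ref{pf}) shows that the triangle
$D_0D_1D_3$ is $-N$. It also gives $I$ in (\ref{box}), and
\[
\int_ll^2/{\cal D}=(\mu^2-1)I-J/2 .
\]
Next,
\[
\int_l\frac{l\cdot n}{\cal D}=-I_2,\qquad
\int_l\frac{(l\cdot n)^2}{\cal D}=I_{22}+\frac H2,\qquad
\int_l\frac{\varrho}{\cal D}=H .
\]
Insert the third identity with weights $1$ and $l\cdot n$, and the fourth
with weight $1$. Since $l\cdot n$ integrates to zero once $D_2$ is
cancelled, this gives $I_2$, $I_{22}$ and $H$ in (\ref{box}). Equations
(\ref{Mpp}), (\ref{waves}) and (\ref{proj}) now give $F_S$, $F_0$ and
$F_V$.

On a combined denominator $\partial_z$ acts as $x_0\partial_\varrho$.
Inserting $\varrho$ and applying $-\partial_z$ therefore inserts the weight
$x_0$, by partial integration in $\varrho$. In the same way
$-\partial_z\int_l\varrho^2/{\cal D}=2H_0$. The fourth identity then gives
\[
2H_0=-\mu^2I_0+\frac{L_0-L_1}4
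+\frac12\,\partial_z\int_l\frac{\varrho}{D_0D_1D_3}.
\]
In the last integral $\varrho\to\frac23{\bf l}^2$ by rotational symmetry,
and (\ref{pf}) gives
\begin{equation}
\begin{split}
\int_l\frac{(l\cdot p)^2}{D_0D_1D_3}&\doteq-\frac12\int x\ln U_0,\\
\int_l\frac{{\bf l}^2}{D_0D_1D_3}&\doteq
\int\Big(1-\frac x2\Big)\ln U_0-(1-\mu^2)N .
\end{split}\label{tri}
\end{equation}
This completes (\ref{box}).

In (\ref{Mpm}) the Feynman shift replaces $\epsilon\cdot\ell_1$ by
$x_0\,\epsilon\cdot r$, because the term $\epsilon\cdot l$ produces
$\slashed\epsilon\slashed\epsilon=0$. At threshold the rest of the
numerator is $(w^2-l^2-\varrho)\,\bar u_0\slashed\epsilon v_0$. The box
thus contributes to $F_2$ the amount
\[
-2\,\partial_z\int_l\frac{\varrho\,(w^2-l^2-\varrho)}{\cal D}
=2\,[H+(w^2-z)I_0-2H_0].
\]
The other terms give $\delta V+2V_2=W+L_0+\mu J$, which proves (\ref{F2}).

For quark annihilation,
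\[
F_q\doteq-\int_l\frac{w^2-(l\cdot p)^2+{\bf l}^2/3}{D_0D_1D_3}-V_1(0),
\]
and (\ref{tri}) gives (\ref{Fq}). The constant is fixed by $F_q\to0$ for
$z\to\infty$.

Finally, $\int(\partial_xU_T)\ln U_T$ does not depend on $T$. Together with
one partial integration this gives
\[
2L_1+(z-1-\mu^2)L_0=2\int(1-2x)\ln U_0=1+2a-2\mu\int\frac{x(w-x)}{U_0},
\]
so that (\ref{FS}) can be written as
\begin{equation}
F_S=4\mu wI+\mu(2+\mu)J-\mu L_0-L_1-2\mu\int\frac{x(w-x)}{U_0}.
\label{FSalt}
\end{equation}

As an aid to checking Table 1, the values at $z=3$, $\mu^2=1$ are
\begin{gather*}
L_0=0.17676,\quad L_1=0.09782,\quad J=0.65011,\quad N=0.85161,\\
I=0.30288,\quad H=0.16711,\quad I_0=0.02624,\quad 2H_0=0.05939,\\
I_2=0.03961,\quad I_{22}'=-0.00242 .
\end{gather*}

\end{document}
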